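\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}

\title{\bf Scattering of Solitons for the Wave-Particle System:\\ a Proof by Energy Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Imaykin, Komech and Vainberg on a scalar wave
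field coupled to an extended relativistic particle: under the Wiener condition, a solution
which starts near a soliton splits, in the global energy norm, into a soliton and a free
wave. The proof needs no linearization, spectral analysis or bootstrap argument. After the
field is decomposed into plane waves, an energy identity, Plancherel's theorem and
integration by parts bound the $L^2$-norm of the acceleration by the energy which has not
yet left the particle. Huygens' principle turns this bound into decay. We obtain better
rates, and we use neither the smallness of the perturbation nor the vanishing of the
moments of the charge density.
\end{abstract}

\section{Introduction}

An accelerated charge loses energy by radiation. One therefore expects that it eventually
moves uniformly, carrying its own field, while the rest of the field escapes as a free wave.
For non-integrable equations, soliton asymptotics of this kind go back to Soffer and
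Weinstein \cite{SW} and to Buslaev and Perelman \cite{BP}. They are usually derived from
the decay of the dynamics linearized at a soliton.

We consider a real field $\psi(x,t)$, $x\in\R^3$, and a particle with position $q(t)$ and
momentum $p(t)$, which obey the equations
\begin{equation}\label{sys}
\dot\psi=\pi,\qquad \dot\pi=\Delta\psi-\rho(x-q),\qquad
\dot q=\frac p{\sqrt{1+p^2}},\qquad \dot p=\int\psi(x,t)\,\na\rho(x-q)\,dx .
\end{equation}
The charge density $\rho$ is real, and for some $R>0$
\begin{equation}\label{ro}
\rho\in H^2(\R^3),\qquad \rho(x)=\rho_1(|x|),\qquad \rho(x)=0\ \text{ for }|x|\ge R .
\end{equation}
It is also subject to the Wiener condition
\begin{equation}\label{W}
\hat\rho(k)\ne0,\qquad k\in\R^3\setminus\{0\},
\end{equation}
where $\hat f(k)=(2\pi)^{-n/2}\int e^{ik\cdot x}f(x)\,dx$ for functions on $\R^n$. The
system has solitons, in which the particle moves with a constant velocity $v$, $|v|<1$,
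together with a field $F_v=(\psi_v,\pi_v)$.

Imaykin, Komech and Vainberg \cite{IKV} proved that, for initial data close to a soliton in
a weighted norm,
\begin{equation}\label{as}
q(t)\sim v_\pm t+a_\pm,\qquad
(\psi,\pi)(t)\sim F_{v_\pm}(\cdot-v_\pm t-a_\pm)+W_0(t)\Psi_\pm,\qquad t\to\pm\infty .
\end{equation}
Here $W_0(t)$ is the free wave group, and the fields are compared in the global energy
norm. Besides \eqref{ro} and \eqref{W}, they assume that the moments of $\rho$ of order at
most four vanish. Our aim is a simpler proof of their theorem. It will turn out that both
the moment condition and the closeness to a soliton can be dropped.

We first recall the related work. Under the Wiener condition, Komech, Spohn and Kunze
\cite{KSK} wrote the amplitude radiated in each direction as a convolution in the retarded
time, and deduced $\ddot q(t)\to0$ from Wiener's Tauberian theorem. Komech and Spohn
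\cite{KS} combined this with orbital stability and Huygens' principle, and proved
convergence to a soliton in local energy seminorms. These results allow large data, but
give neither a rate nor the free wave in \eqref{as}. For small $\rho$, scattering was proved
in \cite{IKS} by subtracting the accompanying soliton, as in \cite{KKS}, and estimating
the resulting integral equation. For the Maxwell field and a small charge, Germain \cite{G}
reached all finite energy data by showing first that $\ddot q\in L^2$.

Without smallness of $\rho$, the proof in \cite{IKV} uses symplectic projection onto the
solitary manifold, modulation equations, the resolvent of the linearized operator near its
embedded eigenvalue, freezing of the coefficients, and majorants. The same scheme is
applied to other fields in \cite{IKV06,IKS11} and, recently, in \cite{Kop}. A more direct
route was found by Egli, Fr\"ohlich, Gang, Shao and Sigal \cite{EFGSS} for a particle in a
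Bose gas. They derive a Volterra equation for the acceleration, freeze its kernel at the
initial velocity, invert the resulting convolution operator, and control the errors by
smallness of the data.

Our proof is closest to \cite{KSK,KS}, whose argument it makes quantitative. It works
with exact identities for the nonlinear system, so that nothing has to be frozen or
inverted. Let $e(t)$ be the energy norm of that part of the deviation from the accompanying
soliton which has not left the particle by the time $t$. There are three steps.

\smallskip
I. After any time $t_*$, the momentum and the radiation field change by at most
$Ce(t_*)$. This is a form of the orbital stability of \cite{KS}.

\smallskip
II. In the norm of $L^2(t_*,T)$, for every $\ve>0$,
\[
\|\ddot p\|\le\ve\|\dot p\|+C_\ve e(t_*),\qquad
\|\dot p\|\le C\big(\|\ddot p\|+e(t_*)\big).
\]
The first inequality follows from the convolution structure found in \cite{KSK}, with
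Plancherel's theorem in place of the Tauberian theorem. The second holds because the mass
which the field adds to the particle is positive. Together they give
$\|\dot p\|\le Ce(t_*)$. To our knowledge this step is new.

\smallskip
III. By Huygens' principle, $e(t)$ is controlled by the tail of the initial data and by
$\dot p$ on an interval of fixed length before $t$. With II this gives a recursion which
forces decay. Such a use of Huygens' principle goes back to Morawetz \cite{M}, and the
recursion is solved by the hole-filling device of Widman \cite{Wi}.

\smallskip
Section 2 states the theorem. In Section 3 we rewrite the system in the translation
representation of Lax and Phillips \cite{LP}. Steps I, II and III occupy Sections 4, 5 and
6, and Section 7 deduces the asymptotics. The only result on \eqref{sys} that we quote is
the existence of the dynamics.

\section{Main Results}

\subsection{Existence of Dynamics}

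Let $\dot H^1$ be the completion of the real space $C_0^\infty(\R^3)$ in the norm
$\|\na\psi\|_{L^2}$.

\begin{definition}
i) $\cF=\dot H^1\oplus L^2$ is the Hilbert space of fields $F=(\psi,\pi)$ with
$\|F\|_\cF^2=\|\na\psi\|_{L^2}^2+\|\pi\|_{L^2}^2$. The phase space is
$\cE=\cF\oplus\R^3\oplus\R^3$.

ii) For $\beta>0$, $\cF_\beta$ consists of the fields for which
\[
\|F\|_\beta=\|(1+|x|)^\beta\psi\|_{L^2}+\|(1+|x|)^\beta\na\psi\|_{L^2}
+\|(1+|x|)^{\beta+1}\pi\|_{L^2}
\]
is finite, and $\cE_\beta=\cF_\beta\oplus\R^3\oplus\R^3$.
\end{definition}

These are the spaces of \cite{IKV}. The group $W_0(t)$ is unitary in $\cF$.

\begin{pro}[\cite{KSK,KS}]\label{ex}
Assume \eqref{ro}. For each $Y_0\in\cE$ the system \eqref{sys} has a unique solution
$Y=(F,q,p)\in C(\R,\cE)$ with $Y(0)=Y_0$. There is $\bar v<1$, depending on $Y_0$, such
that $|\dot q(t)|\le\bar v$ for all $t\in\R$.
\end{pro}

\subsection{Solitons and Main Result}

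For $|v|<1$ the soliton field $F_v=(\psi_v,\pi_v)\in\cF$ is given by
\begin{equation}\label{sol}
\hat\psi_v(k)=-\frac{\hat\rho(k)}{k^2-(k\cdot v)^2},\qquad \pi_v=-v\cdot\na\psi_v .
\end{equation}
The soliton state centered at $a\in\R^3$ is
$S_{a,v}=\big(F_v(\cdot-a),\,a,\,v/\sqrt{1-v^2}\big)$.

\begin{theorem}\label{main}
Assume \eqref{ro} and \eqref{W}, and let $\beta>1$. Let $Y(t)$ be the solution of
\eqref{sys} with the initial state
\begin{equation}\label{data}
Y_0=S_{a_0,v_0}+Z_0,\qquad a_0\in\R^3,\quad |v_0|<1,\quad Z_0\in\cE_\beta .
\end{equation}
Then there exist $a_\pm,v_\pm\in\R^3$ with $|v_\pm|<1$, and $\Psi_\pm\in\cF$, such that as
$t\to\pm\infty$
\begin{gather}
\dot q(t)=v_\pm+\cO(|t|^{-\beta}),\qquad q(t)=v_\pm t+a_\pm+\cO(|t|^{1-\beta}),\label{qas}\\
F(t)=F_{v_\pm}(\cdot-v_\pm t-a_\pm)+W_0(t)\Psi_\pm+r_\pm(t),\qquad
\|r_\pm(t)\|_\cF=\cO(|t|^{1-\beta}).\label{Fas}
\end{gather}
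\end{theorem}

This contains the main result of \cite{IKV}, Theorem 2.5. There $\beta=4+\delta$ with
$0<\delta<1/2$, the perturbation $Z_0$ is small in $\cE_\beta$, and the three remainders
are $\cO(|t|^{-1-\delta})$, $\cO(|t|^{-2\delta})$ and $\cO(|t|^{-\delta})$. For the same
$\beta$, Theorem \ref{main} gives $\cO(|t|^{-4-\delta})$, $\cO(|t|^{-3-\delta})$ and
$\cO(|t|^{-3-\delta})$.

The substitution $(\psi,\pi,q,p)(t)\mapsto(\psi,-\pi,q,-p)(-t)$ preserves \eqref{sys} and
the class of data \eqref{data}, so we only treat $t\to+\infty$. From now on we fix a
solution and write $v(t)=\dot q(t)$. By \eqref{sys}, $p$ and $v$ are of class $C^1$.
Positive constants $c,C$ may depend on $\rho$, $\beta$ and $Y_0$, but never on a time
variable.

\section{Plane Wave Form of the Dynamics}

\subsection{Translation Representation}

For functions of $(s,\om)\in\R\times S^2$, we write $\|\cdot\|$ for the norm of
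$L^2(\R\times S^2)$, and we take Fourier transforms and convolutions in $s$ only. The Radon
transform
\[
\cR f(s,\om)=(8\pi^2)^{-1/2}\int_{\om\cdot x=s}f\,dS,\qquad f\in L^1(\R^3),
\]
satisfies $\widehat{\cR f}(\lam,\om)=\hat f(\lam\om)/\sqrt2$ by Fubini's theorem. Put
$h=\cR\rho$. By \eqref{ro}, $h=h(s)$ is independent of $\om$, is even, vanishes for
$|s|\ge R$, and belongs to $H^3(\R)\subset C^2(\R)$. We have
\begin{equation}\label{h}
\int hh'\,ds=0,\qquad\qquad \hat h(\lam)\ne0\quad\text{for }\lam\in\R\setminus\{0\},
\end{equation}
the second relation being \eqref{W}. For $F=(\psi,\pi)\in\cF$ define the real function
$\cT F(s,\om)$ by
\begin{equation}\label{T}
\widehat{\cT F}(\lam,\om)=-\frac1{\sqrt2}\big(\lam^2\hat\psi(\lam\om)+i\lam\hat\pi(\lam\om)\big).
\end{equation}
If $F$ has compact support, this means that $\cT F=\pa_s^2\cR\psi+\pa_s\cR\pi$. Parts i) and
ii) of the next lemma are classical \cite{LP}.

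\begin{lemma}\label{lT}
i) $\|\cT F\|=\|F\|_\cF$. If $F=0$ for $|x|>r$, then $\cT F=0$ for $|s|>r$.

ii) $\cT\big[W_0(-t)F(\cdot-a)\big](s,\om)=\cT F(s-t-\om\cdot a,\om)$ for $t\in\R$ and
$a\in\R^3$.

iii) $\cT F_v=\dfrac{h}{1+\om\cdot v}$, \ $\cT(0,\rho)=h'$, \ and \
$\cT(\pa_j\Delta^{-1}\rho,0)=\om_jh'$.
\end{lemma}

\begin{proof}
i) By the parallelogram law,
\[
|\widehat{\cT F}(\lam,\om)|^2+|\widehat{\cT F}(-\lam,-\om)|^2
=\lam^2\big(\lam^2|\hat\psi(\lam\om)|^2+|\hat\pi(\lam\om)|^2\big).
\]
Integration over $\lam>0$ and $\om\in S^2$ gives the isometry. The second claim holds
because the plane $\om\cdot x=s$ misses the ball $|x|\le r$ when $|s|>r$.

ii) For a free wave,
$\pa_t(\lam^2\hat\psi+i\lam\hat\pi)=-i\lam(\lam^2\hat\psi+i\lam\hat\pi)$. Hence $W_0(-t)$
multiplies \eqref{T} by $e^{i\lam t}$. The shift by $a$ multiplies it by
$e^{i\lam\om\cdot a}$.

iii) Substitute into \eqref{T}, using $\hat h(\lam)=\hat\rho(\lam\om)/\sqrt2$. For $F_v$,
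formula \eqref{sol} gives
$-(\lam^2\hat\psi_v+i\lam\hat\pi_v)=-\lam^2(1-\om\cdot v)\hat\psi_v=\hat\rho/(1+\om\cdot v)$.
For the other two fields one gets $-i\lam\hat h$ and $-i\lam\om_j\hat h$.
\end{proof}

\subsection{Equations for the Radiation Field}

To each direction $\om$ we attach its own time $\theta$, and put
\[
\theta(t,\om)=t+\om\cdot q(t),\qquad
\mu(t,\om)=\frac1{\dot\theta}=\frac1{1+\om\cdot v(t)} .
\]
Then
\begin{equation}\label{mu}
1-\bar v\le\dot\theta\le2,\qquad \dot\mu=-\mu^2\,\om\cdot\dot v .
\end{equation}
As in \cite{KKS,IKS}, we subtract the accompanying soliton and undo the free evolution:
\begin{equation}\label{z}
\Psi(t)=W_0(-t)\big[F(t)-F_{v(t)}(\cdot-q(t))\big],\qquad z(t)=\cT\Psi(t).
\end{equation}
We also need three averages of $z$ over the particle,
\[
\vp_j(t,\om)=\int z(t,s,\om)\,h^{(j)}(s-\theta(t,\om))\,ds,\qquad j=0,1,2 .
\]

\begin{lemma}\label{leq}
We have $z\in C^1(\R,L^2(\R\times S^2))$ and $p\in C^2(\R)$. With $m=\int h^2ds$,
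\begin{gather}
\dot z=-\dot\mu\,h(s-\theta),\qquad\qquad \dot p=-\int_{S^2}\om\,\vp_1\,d\om,\label{eq1}\\
\dot\vp_0=-m\dot\mu-\dot\theta\vp_1,\qquad\qquad
\ddot p=\int_{S^2}\om\,\dot\theta\,\vp_2\,d\om .\label{eq2}
\end{gather}
\end{lemma}

\begin{proof}
Let $u(t)=\cT W_0(-t)F(t)$. By Lemma \ref{lT} and Duhamel's formula,
\[
u=z+\mu h(s-\theta),\qquad
\dot u=-\cT W_0(-t)\big(0,\rho(\cdot-q)\big)=-h'(s-\theta).
\]
Since $\mu\dot\theta=1$, this gives the equation for $z$. Next, $\cT W_0(-t)$ preserves
scalar products, so
\[
\dot p_j=-\big\langle F(t),(\pa_j\Delta^{-1}\rho(\cdot-q),0)\big\rangle_\cF
=-\iint u\,\om_jh'(s-\theta)\,ds\,d\om .
\]
Here $u$ may be replaced by $z$, because $\int hh'=0$. This proves \eqref{eq1}. As
$h\in C^2$ has compact support, $\vp_0$ and $\vp_1$ belong to $C^1(\R,L^2(S^2))$.
Differentiating them, we get the equation for $\vp_0$ and $\dot\vp_1=-\dot\theta\vp_2$.
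The formula for $\ddot p$ follows.
\end{proof}

\section{Orbital Stability}

\begin{definition}
$D(t)=\{(s,\om):s\ge\theta(t,\om)-R\}$, and $e(t)=\|z(t)\|_{L^2(D(t))}$.
\end{definition}

The set $D(t)$ shrinks as $t$ grows, and it contains the support of
$h(s-\theta(t,\om))$. Thus the part of $z(t)$ outside $D(t)$ never changes again and never
acts on the particle again. In this section and the next, $t_*\ge0$ is arbitrary, and
$p_*,v_*,\mu_*,D_*,e_*$ denote the values at $t=t_*$.

\begin{lemma}\label{lorb}
For all $t\ge t_*$,
\begin{gather}
|p(t)-p_*|+\|z(t)-z(t_*)\|\le Ce_*,\label{orb}\\
e(t)+|\dot p(t)|+\|\vp_0(t)\|_{L^2(S^2)}\le Ce_* .\label{orb2}
\end{gather}
\end{lemma}

\begin{proof}
Put $w=z+(\mu-\mu_*)h(s-\theta)$. By \eqref{eq1},
\[
\dot w=(\mu_*\dot\theta-1)\,h'(s-\theta)=\mu_*\,\om\cdot(v-v_*)\,h'(s-\theta).
\]
Since $\int wh'(s-\theta)\,ds=\vp_1$, it follows that
\[
\frac d{dt}\int_{D_*}\frac{w^2}{2\mu_*}\,ds\,d\om
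=(v-v_*)\cdot\int_{S^2}\om\,\vp_1\,d\om=-(v-v_*)\cdot\dot p .
\]
We integrate in time, using $w(t_*)=z(t_*)$ and $1/\mu_*\le2$:
\[
\int_{D_*}\frac{w^2}{2\mu_*}\,ds\,d\om
+\Big[\sqrt{1+p^2}-\sqrt{1+p_*^2}-v_*\cdot(p-p_*)\Big]\le e_*^2 .
\]
By Proposition \ref{ex}, $p(t)$ stays in a fixed ball. There $\sqrt{1+p^2}$ is uniformly
convex, so the bracket is at least $c|p-p_*|^2$. Hence
$|p-p_*|+\|w\|_{L^2(D_*)}\le Ce_*$. As $|\mu-\mu_*|\le C|p-p_*|$, we also get
$\|z(t)\|_{L^2(D_*)}\le Ce_*$. This implies \eqref{orb}, because $z(t)=z(t_*)$ outside
$D_*$. It also implies \eqref{orb2}, by $D(t)\subset D_*$ and the Cauchy--Schwarz
inequality.
\end{proof}

\section{Integral Bound for the Acceleration}

\begin{pro}\label{pkey}
For every $t_*\ge0$,
\begin{equation}\label{key}
\int_{t_*}^\infty|\dot p(t)|^2\,dt\le Ce(t_*)^2 .
\end{equation}
\end{pro}

Fix a finite interval $J=[t_*,T]$, and let $\|\cdot\|_J$ denote the norm of $L^2(J)$ or of
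$L^2(J\times S^2)$. The proposition will follow from two lemmas. The first is the only
place where the Wiener condition enters.

\begin{lemma}\label{lW}
For each $\ve>0$ there is $C_\ve$, independent of $J$, such that
\begin{equation}\label{high}
\|\vp_0\|_J\le C\big(e_*+\|\dot p\|_J\big),\qquad
\|\ddot p\|_J\le\ve\|\dot p\|_J+C_\ve e_* .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step i)} By \eqref{mu}, for each $\om$ we may use $\theta$ as the time variable, and
this changes $L^2$-norms by bounded factors only. Define $g$ on $\R\times S^2$ by
$g(\theta(t,\om),\om)=-\mu\dot\mu(t,\om)$ for $t\in J$, and by $g=0$ elsewhere. The first
equation of \eqref{eq1} integrates to
\begin{equation}\label{duh}
z(t,s,\om)=z(t_*,s,\om)+\int_{-\infty}^{\theta(t,\om)}h(s-r)\,g(r,\om)\,dr,\qquad t\in J.
\end{equation}
In particular, $h*g=z(T)-z(t_*)$. So \eqref{mu} and \eqref{orb} give
\begin{equation}\label{g}
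\|g\|\le C\|\dot p\|_J,\qquad \|h*g\|\le Ce_* .
\end{equation}
Let $j=0$ or $j=2$, so that $h^{(j)}$ is even. Inserting \eqref{duh} in the definition of
$\vp_j$, we find for $t\in J$
\[
\vp_j(t,\om)=\big[h^{(j)}*(\mathbf 1_{D_*}z(t_*))+G_j*g\big](\theta(t,\om),\om),
\qquad G_j:=\mathbf 1_{[0,\infty)}\,(h*h^{(j)})\in L^1(\R).
\]
By Young's inequality,
\begin{equation}\label{phi}
\|\vp_j\|_J\le C\big(e_*+\|G_j*g\|\big).
\end{equation}
For $j=0$ this proves the first bound in \eqref{high}, since $\|G_0*g\|\le C\|g\|$.

\emph{Step ii)} The continuous function $\hat G_2$ tends to zero at infinity. It also
vanishes at $\lam=0$, because
\[
\int G_2\,ds=-(h*h')(0)=-\int hh'\,ds=0 .
\]
Hence $\{\lam:|\hat G_2(\lam)|\ge\ve\}$ is a compact subset of $\R\setminus\{0\}$. On this
set $|\hat h|$ has a positive lower bound by \eqref{h}. Therefore
\[
|\hat G_2(\lam)|\le\ve+C_\ve|\hat h(\lam)|,\qquad\lam\in\R .
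\]
By Plancherel's theorem and \eqref{g},
\[
\|G_2*g\|\le\sqrt{2\pi}\,\ve\|g\|+C_\ve\|h*g\|\le C\ve\|\dot p\|_J+CC_\ve e_* .
\]
Finally, $\|\ddot p\|_J\le C\|\vp_2\|_J$ by \eqref{eq2}. The second bound in \eqref{high}
now follows from \eqref{phi}, after renaming $\ve$.
\end{proof}

\begin{lemma}\label{llow}
$\|\dot p\|_J\le C\big(e_*+\|\ddot p\|_J\big)$.
\end{lemma}

\begin{proof}
\emph{Step i)} We first bound $X=\big(\int_J|\dot p|^4dt\big)^{1/2}$, by the usual proof of
the Gagliardo--Nirenberg inequality. Integration by parts and Lemma \ref{lorb} give
\[
X^2=\Big[(p-p_*)\cdot\dot p\,|\dot p|^2\Big]_{t_*}^T
-\int_J(p-p_*)\cdot\frac d{dt}\big(\dot p\,|\dot p|^2\big)\,dt
\le Ce_*^4+Ce_*X\|\ddot p\|_J .
\]
Thus $X\le Ce_*(e_*+\|\ddot p\|_J)$. Moreover $e_*\le Ce(0)$, by \eqref{orb2} with the
initial time $0$. Hence
\begin{equation}\label{GN}
X\le C\big(e_*+\|\ddot p\|_J\big).
\end{equation}

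\emph{Step ii)} The uniform convexity used in Lemma \ref{lorb} gives
$\dot v\cdot\dot p\ge c|\dot p|^2$. By \eqref{eq2}, $-\vp_1=\mu(\dot\vp_0+m\dot\mu)$. So
\eqref{eq1} implies
\[
c|\dot p|^2\le\dot v\cdot\dot p
=\int_{S^2}\mu\,(\om\cdot\dot v)\,(\dot\vp_0+m\dot\mu)\,d\om
\le\int_{S^2}\mu\,(\om\cdot\dot v)\,\dot\vp_0\,d\om ,
\]
since $(\om\cdot\dot v)\dot\mu\le0$ by \eqref{mu}. We integrate over $J$ and move the time
derivative off $\vp_0$. The boundary terms are at most $Ce_*^2$ by \eqref{orb2}. Also
$|\pa_t(\mu\,\om\cdot\dot v)|\le C(|\ddot p|+|\dot p|^2)$, because $v$ is a smooth function
of the bounded variable $p$. Using the first bound in \eqref{high}, and \eqref{GN}, we
obtain
\[
\|\dot p\|_J^2\le Ce_*^2+C\|\vp_0\|_J\big(\|\ddot p\|_J+X\big)
\le C\big(e_*+\|\dot p\|_J\big)\big(e_*+\|\ddot p\|_J\big).
\]
If $\|\dot p\|_J\le e_*$, there is nothing to prove. Otherwise divide by $\|\dot p\|_J$.
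\end{proof}

\begin{proof}[Proof of Proposition \ref{pkey}]
The two lemmas give $\|\dot p\|_J\le C\ve\|\dot p\|_J+C(1+C_\ve)e_*$, where $C$ is the
constant of Lemma \ref{llow}. Choose $\ve=1/(2C)$, absorb the first term on the right, and
let $T\to\infty$.
\end{proof}

\section{Decay of the Radiation Field}

So far we have used only that $Y_0\in\cE$. The spatial decay of the data enters now.

\begin{pro}\label{pdec}
Under the assumptions of Theorem \ref{main}, $e(t)=\cO(t^{-\beta})$ as $t\to+\infty$.
\end{pro}

\begin{proof}
\emph{Step i)} Put $L=2R/(1-\bar v)$ and $I(t)=\int_t^\infty|\dot p|^2d\tau$, which is
finite by \eqref{key}. If $\tau\le t-L$, then $\theta(\tau,\om)+R\le\theta(t,\om)-R$ by
\eqref{mu}, so $h(s-\theta(\tau,\om))$ vanishes on $D(t)$. This is Huygens' principle in our
variables. Integrating \eqref{eq1} from $0$ to $t\ge L$, we get
\[
z(t)=z(0)-\int_{t-L}^t\dot\mu(\tau,\om)\,h(s-\theta(\tau,\om))\,d\tau\qquad\text{on }D(t).
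\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{huy}
e(t)^2\le2\|z(0)\|_{L^2(D(t))}^2+C\big(I(t-L)-I(t)\big),\qquad t\ge L .
\end{equation}

\emph{Step ii)} Let $\Phi\in\cF_\beta$ be the field part of $Z_0$. By \eqref{data} and
\eqref{z}, $\Psi(0)-\Phi$ is a difference of two soliton fields. Hence $z(0)=\cT\Phi$ for
large $s$, by Lemma \ref{lT}. On $D(t)$ we have $s\ge r:=(1-\bar v)t-|q(0)|-R$. Take a
smooth function $\chi$ with $\chi(x)=1$ for $|x|\le1/2$ and $\chi(x)=0$ for $|x|\ge1$. By
Lemma \ref{lT} i), $\cT[\chi(\cdot/r)\Phi]$ vanishes for $s>r$. So for large $t$
\begin{equation}\label{tail}
\|z(0)\|_{L^2(D(t))}\le\|(1-\chi(\cdot/r))\Phi\|_\cF\le Cr^{-\beta}\|\Phi\|_\beta
\le Ct^{-\beta}.
\end{equation}

\emph{Step iii)} By \eqref{key}, \eqref{huy} and \eqref{tail}, we have
$I(t)\le C_1\big(t^{-2\beta}+I(t-L)-I(t)\big)$ for large $t$, and therefore
\[
I(t)\le\frac{C_1}{1+C_1}\,I(t-L)+t^{-2\beta}.
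\]
Put $N(t)=t^{2\beta}I(t)$. Since $t/(t-L)\to1$, there are $\kappa\in(0,1)$ and $t_1>L$ such
that $N(t)\le\kappa N(t-L)+1$ for $t\ge t_1$. By induction in steps of length $L$, the
function $N$ is bounded by the larger of $\sup_{[0,t_1]}N$ and $1/(1-\kappa)$. Thus
$I(t)=\cO(t^{-2\beta})$, and \eqref{huy} with \eqref{tail} completes the proof.
\end{proof}

\section{Soliton Asymptotics}

We now prove Theorem \ref{main}. Since $\cT$ is an isometry, \eqref{orb} gives
\begin{equation}\label{cauchy}
|v(t')-v(t)|+\|\Psi(t')-\Psi(t)\|_\cF\le Ce(t),\qquad t'\ge t\ge0 .
\end{equation}
The right hand side is $\cO(t^{-\beta})$ by Proposition \ref{pdec}.

\subsection{Asymptotics for the Particle}

By \eqref{cauchy}, $v(t)$ has a limit $v_+$ with $|v_+|\le\bar v$, and
$v(t)-v_+=\cO(t^{-\beta})$. As $\beta>1$, we may put
$a_+=q(0)+\int_0^\infty(v(\tau)-v_+)\,d\tau$. Then
\[
q(t)-v_+t-a_+=-\int_t^\infty(v(\tau)-v_+)\,d\tau=\cO(t^{1-\beta}),
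\]
which proves \eqref{qas}.

\subsection{Asymptotics for the Field}

By \eqref{cauchy}, $\Psi(t)$ has a limit $\Psi_+$ in $\cF$, and
$\|\Psi(t)-\Psi_+\|_\cF=\cO(t^{-\beta})$. In view of \eqref{z}, the remainder in
\eqref{Fas} equals
\[
r_+(t)=W_0(t)\big[\Psi(t)-\Psi_+\big]
+\big[F_{v(t)}(\cdot-q(t))-F_{v_+}(\cdot-v_+t-a_+)\big].
\]
The first term has norm $\cO(t^{-\beta})$. By Lemma \ref{lT}, the norm of the second is
\[
\Big\|\frac{h(s-\om\cdot q(t))}{1+\om\cdot v(t)}
-\frac{h(s-\om\cdot(v_+t+a_+))}{1+\om\cdot v_+}\Big\|
\le C\big(|v(t)-v_+|+|q(t)-v_+t-a_+|\big),
\]
which is $\cO(t^{1-\beta})$ by \eqref{qas}. This proves \eqref{Fas} and Theorem
\ref{main}.\qed

\begin{remark}
Without rates, the argument covers every $Y_0\in\cE$. Indeed, $z(0)\in L^2$ and
$I(0)<\infty$, so \eqref{huy} gives $e(t)\to0$. By \eqref{cauchy} the limits $v_+$ and
$\Psi_+$ still exist. Thus, under \eqref{ro} and \eqref{W}, each finite energy solution
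satisfies
\[
\dot q(t)\to v_\pm,\qquad
\|F(t)-F_{v_\pm}(\cdot-q(t))-W_0(t)\Psi_\pm\|_\cF\to0,\qquad t\to\pm\infty .
\]
This is the analogue for \eqref{sys} of Germain's theorem \cite{G}, with the Wiener
condition in place of a small charge.
\end{remark}

\end{document}
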